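\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\def\supp{\mathop{\rm supp}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf
A short proof of the asymptotics of the integrated density of states
for the Poisson point interactions on $\mathbf{R}^3$}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the asymptotic formula of Kaminaga, Mine and Nakano
for the integrated density of states (IDS) $N(-s^2)$ of
the Poisson point interactions on $\mathbf{R}^3$.
It rests on an elementary inequality which compares
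the number of large eigenvalues of a matrix
with the number of its large entries.
The error in this inequality is averaged by the Mecke formula.
As a byproduct, the remainder $O(s^{-6+\epsilon})$ is improved to
$O(s^{-6})$, with an explicit bound which holds at every energy
where the principal term is defined.
\end{abstract}

\section{Introduction}

Fix a locally finite set $Y\subset\mathbf{R}^3$ and real numbers
$\alpha=(\alpha_y)_{y\in Y}$.
The Schr\"odinger operator with point interactions $-\Delta_{\alpha,Y}$
acts as $-\Delta$ away from $Y$.
Its domain consists of those
$u\in L^2(\mathbf{R}^3)\cap H^2_{\rm loc}(\mathbf{R}^3\setminus Y)$
for which $\Delta|_{\mathbf{R}^3\setminus Y}u$ is square integrable and
\begin{align*}
u(x)=c_y\left(\frac{1}{4\pi|x-y|}+\alpha_y\right)+o(1)\quad(x\to y)
\end{align*}
at every $y\in Y$, with some $c_y\in\mathbf{C}$.
The standard reference is Albeverio et al.\ \cite{Al-Ge-Ho-Ho}.

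For random point interactions on a lattice,
Boutet de Monvel and Grinshpun \cite{Bo-Gr} proved localization,
and Hislop, Kirsch and Krishna \cite{Hi-Ki-Kr} determined
the local eigenvalue statistics.
We are concerned with the following model, in which the centers
can be arbitrarily close to each other.

\begin{assumption}
\label{assumption_PA}
\begin{enumerate}
\item $Y_\omega$ is a Poisson configuration on $\mathbf{R}^3$
of constant intensity $\rho>0$.
\item Given $Y_\omega$, the real numbers
$\alpha_\omega=(\alpha_{\omega,y})_{y\in Y_\omega}$
are i.i.d.\ with a fixed law $\nu$.
\end{enumerate}
\end{assumption}

\noindent
Kaminaga, Mine and Nakano \cite{Ka-Mi-Na1} showed that
$-\Delta_{\alpha_\omega,Y_\omega}$ is almost surely self-adjoint,
with spectrum $\mathbf{R}$.
In \cite{Ka-Mi-Na2} they introduced its IDS as follows.
Put $Q_L=(0,L)^3$, and restrict the operator to $Q_L$
with the Dirichlet ($\sharp=D$) or the Neumann ($\sharp=N$) condition
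(the definition is recalled in section \ref{section_bdry}).
Write $N^\sharp_{\alpha,Y,Q_L}(\lambda)$ for the number of
eigenvalues of this restriction in $(-\infty,\lambda]$.
Here and below, eigenvalues are repeated according to multiplicity.
Then
\begin{align}
\label{def_IDS}
N^\sharp(\lambda):=\lim_{L\to\infty}
\frac{\mathbf{E}[N^\sharp_{\alpha_\omega,Y_\omega,Q_L}(\lambda)]}{|Q_L|},
\qquad
N(\lambda):=N^\sharp(\lambda+0).
\end{align}
It is shown in \cite{Ka-Mi-Na2} that the limit exists
and that $N(\lambda)$ does not depend on $\sharp$.
These facts give a meaning to the symbol $N(\lambda)$,
but our estimates do not rely on them:
we bound the upper and lower limits in (\ref{def_IDS}),
for each $\sharp$ separately.

Suppose first that all $\alpha_{\omega,y}$ are equal to
one number $\alpha\in\mathbf{R}$.
For $s>\max(0,-4\pi\alpha)$, define $R_\alpha(s)>0$ by
\begin{align*}
s-\frac{e^{-sR_\alpha(s)}}{R_\alpha(s)}=-4\pi\alpha .
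\end{align*}
This is the distance at which two centers
have a bound state of energy $-s^2$.
Let $t_0=0.567\ldots$ be the root of $t=e^{-t}$.

\begin{theorem}
\label{theorem_main}
Let Assumption \ref{assumption_PA} hold with
$\alpha_{\omega,y}=\alpha$ for all $y$.
Then, for every $s>\max(0,-4\pi\alpha)$,
\begin{align}
\label{main_bound}
\left|N(-s^2)-\frac{2\pi}{3}\rho^2R_\alpha(s)^3\right|
\leq\frac{32\pi^2\rho^3}{s^4(s+4\pi\alpha)^2}.
\end{align}
In particular, as $s\to\infty$,
\begin{align}
\label{main_asymp}
N(-s^2)=\frac{2\pi}{3}\rho^2R_\alpha(s)^3+O(s^{-6})
=\frac{2\pi}{3}\rho^2t_0^3s^{-3}+O(s^{-4}).
\end{align}
\end{theorem}

\noindent
This contains the main theorem of \cite{Ka-Mi-Na2}
(Theorem 1.3 there), which is the first equality in (\ref{main_asymp})
with the remainder $O(s^{-6+\epsilon})$, $0<\epsilon<3$,
together with the principal term.
As in that paper, random parameters are handled by monotonicity.

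\begin{corollary}
\label{corollary_main}
If Assumption \ref{assumption_PA} holds and $\supp\nu$ is bounded, then
\begin{align*}
N(-s^2)=\frac{2\pi}{3}\rho^2t_0^3s^{-3}+O(s^{-4})\quad(s\to\infty).
\end{align*}
\end{corollary}

Let us compare our proof with that of \cite{Ka-Mi-Na2},
the only earlier one we know.
Both reduce the problem to a matrix indexed by the centers,
and both show that the eigenvalues below $-s^2$ come from pairs
at distance at most $R=R_\alpha(s)$.
In \cite{Ka-Mi-Na2}, crowded points are first removed
on an intermediate scale $R^\delta$.
What remains is approximated by a direct sum of $1\times1$ and $2\times2$ blocks,
and the norm of the difference is bounded by packing the space with small cubes.
This error is absorbed in a shift of the energy,
which is then undone by Taylor expansions.
The loss of $\epsilon$ comes from the restriction $\delta<1$.

We use none of these four steps.
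Normalize the matrix so that an entry is at least $1$
exactly when the two points are within distance $R$.
Call an entry \textit{critical} if its distance from $1$
is at most the sum of the other entries in its row.
For any configuration, the number of eigenvalues $\geq1$ and
the number of close pairs differ by at most the sum of the critical entries
(Lemma \ref{lemma_matrix}).
In a Poisson configuration the rest of the row is independent of the given entry,
so the mean of this sum is controlled by one radial integral.

Several ideas come from earlier work.
From \cite{Ka-Mi-Na2} we keep the two-point picture,
the deletion of points at the cost of one eigenvalue each,
the use of row sums, and the suggestion to count clusters by Palm calculus.
The role of pairs at low density goes back to Lifshitz \cite{Li},
and the pair term appears in the formal expansion of
M\'ezard, Parisi and Zee \cite{Me-Pa-Ze} for Euclidean random matrices.
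Lemma \ref{lemma_matrix} is a diagonal dominance argument
in the spirit of Gershgorin's theorem,
which has been used to count bound states of deterministic point interactions
(see Ogurisu \cite{Og1}, and \cite{Og2} for the count by a matrix in higher dimensions).
The identity (\ref{form_identity}) is the version for a cube of
the representation of the quadratic form due to Teta \cite{Te};
for bounded domains see also \cite{Bl-Fi-Ma}.
We have not found Lemma \ref{lemma_matrix} in the literature.

The plan of the paper is the following.
Section \ref{section_matrix} contains the matrix inequality,
and section \ref{section_pairs} averages it.
These two sections are the heart of the proof.
In section \ref{section_proof} we deduce Theorem \ref{theorem_main}.
Section \ref{section_bdry}, which is independent of
sections \ref{section_matrix}--\ref{section_proof},
passes from the operator on $Q_L$ to the matrix,
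so that only definitions are needed from \cite{Ka-Mi-Na2}.
The Appendix (section \ref{section_appendix}) states
the two textbook tools that we use,
the min-max principle and the Mecke formula.

\section{Spectrum of a matrix with non-negative entries}
\label{section_matrix}

For a Hermitian matrix $M$, let $n(a;M)$ be
the number of its eigenvalues in $[a,\infty)$.
If $B$ is a symmetric matrix with non-negative entries,
then $|u_xu_z|\leq(|u_x|^2+|u_z|^2)/2$ gives
\begin{align}
\label{row_sum}
|(u,Bu)|\leq\sum_x\Bigl(\sum_zB_{xz}\Bigr)|u_x|^2 .
\end{align}

Let $K=(K_{xy})$ be a finite symmetric matrix
with non-negative entries and zero diagonal.
We call an unordered pair $\{x,y\}$ \textit{close} if $K_{xy}\geq1$,
and an ordered pair $(x,y)$, $x\neq y$, \textit{critical} if
\begin{align*}
|K_{xy}-1|\leq\sum_{z\neq x,y}K_{xz}.
\end{align*}
Put
\begin{align*}
p(K):=\#\{\mbox{close pairs}\},\qquad
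w(K):=\sum_{(x,y)\ {\rm critical}}K_{xy}.
\end{align*}

\begin{lemma}
\label{lemma_matrix}
We have $|n(1;K)-p(K)|\leq w(K)$.
\end{lemma}

\begin{proof}
\textit{Upper bound.}
Let $Z$ be the set of indices $x$ such that
\begin{align*}
\sum_{y\,;\,K_{xy}<1}K_{xy}\geq1 .
\end{align*}
If $x\in Z$, $y\neq x$ and $K_{xy}<1$, then
$1-K_{xy}\leq\sum_{z\neq x,y}K_{xz}$, so $(x,y)$ is critical.
Hence each row $x\in Z$ contributes at least $1$ to $w(K)$,
and $\#Z\leq w(K)$.
Delete the indices in $Z$, and one index from each close pair.
All row sums of the remaining principal submatrix are less than $1$,
so by (\ref{row_sum}) it has no eigenvalue in $[1,\infty)$.
By interlacing (\ref{interlacing}), $n(1;K)\leq p(K)+w(K)$.

\textit{Lower bound.}
Call a close pair $\{x,y\}$ \textit{good}
if neither $(x,y)$ nor $(y,x)$ is critical.
Every other close pair contributes at least $1$ to $w(K)$,
so there are at least $p(K)-w(K)$ good pairs.
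If $\{x,x'\}$ is good, then
\begin{align}
\label{good}
K_{xx'}-\sum_{z\neq x,x'}K_{xz}>1 .
\end{align}
Thus $K_{xx'}$ is strictly the largest entry in row $x$,
and so the good pairs are disjoint.
Let $u$ be constant on each good pair and zero elsewhere.
Apply (\ref{row_sum}) to the matrix obtained from $K$
by replacing the entries of the good pairs with $0$.
Summing over the indices $x$ which have a good partner $x'$, we get
\begin{align*}
(u,Ku)\geq\sum_x\Bigl(K_{xx'}-\sum_{z\neq x,x'}K_{xz}\Bigr)|u_x|^2
\geq\|u\|^2
\end{align*}
by (\ref{good}).
Such $u$ form a space whose dimension is the number of good pairs.
The min-max principle gives $n(1;K)\geq p(K)-w(K)$.
\end{proof}

\section{Number of pairs in Poisson configuration}
\label{section_pairs}

For $s>0$, put
\begin{align*}
G_s(r):=\frac{e^{-sr}}{4\pi r}\quad(r>0).
\end{align*}
For $a>0$, let $R(s,a)$ be the unique solution of $G_s(R)=a$.
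It is continuous in $(s,a)$, and $R_\alpha(s)=R(s,\alpha+s/(4\pi))$.
For a finite set $X\subset\mathbf{R}^3$,
let $M_X$ be the matrix indexed by $X$ with zero diagonal
and off-diagonal entries $G_s(|x-y|)$.

\begin{proposition}
\label{prop_pairs}
Let $s,a>0$. Then, along cubes $Q$,
\begin{align*}
\limsup_{|Q|\to\infty}
\left|\frac{\mathbf{E}[n(a;M_{Y_\omega\cap Q})]}{|Q|}
-\frac{2\pi}{3}\rho^2R(s,a)^3\right|
\leq\frac{2\rho^3}{a^2s^4}.
\end{align*}
\end{proposition}

\begin{proof}
Put $k(r):=G_s(r)/a$ and
\begin{align*}
J:=\int_{\mathbf{R}^3}k(|y|)\,dy=\frac{1}{as^2}.
\end{align*}
We apply Lemma \ref{lemma_matrix} to $K=M_{Y_\omega\cap Q}/a$.
A pair is close if and only if $|x-y|\leq R:=R(s,a)$.
By the Mecke formula (\ref{mecke}),
\begin{align*}
\frac{\mathbf{E}[p(K)]}{|Q|}
=\frac{\rho^2}{2|Q|}\,\bigl|\{(x,y)\in Q\times Q\,;\,|x-y|\leq R\}\bigr|
\to\frac{2\pi}{3}\rho^2R^3
\end{align*}
as $|Q|\to\infty$.
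It remains to show that $\mathbf{E}[w(K)]\leq2\rho^3J^2|Q|$.

Letting $y$ and $z$ run over all of $Y_\omega$
in the definitions of $w(K)$ and of a critical pair
can only increase $w(K)$.
So (\ref{mecke}) and translation invariance give
\begin{align}
\label{mean_w}
\mathbf{E}[w(K)]
\leq\rho^2|Q|\int_{\mathbf{R}^3}k(|y|)\,
\mathbf{P}\bigl(|k(|y|)-1|\leq S\bigr)\,dy
=\rho^2|Q|\,\mathbf{E}[\Phi(S)],
\end{align}
where
\begin{align*}
S:=\sum_{z\in Y_\omega}k(|z|),\qquad
\Phi(t):=\int_{\{r\,;\,|k(r)-1|\leq t\}}4\pi r^2k(r)\,dr .
\end{align*}
We claim that $\Phi(t)\leq2Jt$ for all $t\geq0$.
For $t\geq1/2$ this holds because $\Phi\leq J$.
For $t<1/2$, the domain of integration is an interval on which
$-k'=(s+1/r)k\geq s/2$, so its length is at most $4t/s$.
The integrand is $re^{-sr}/a\leq1/(2as)$.
Hence $\Phi(t)\leq2t/(as^2)=2Jt$, as claimed.
Since $\mathbf{E}[S]=\rho J$ by (\ref{mecke}),
the right hand side of (\ref{mean_w}) is at most $2\rho^3J^2|Q|$.
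\end{proof}

\section{Proof of Theorem \ref{theorem_main}}
\label{section_proof}

The next lemma says that the boundary of $Q_L$ has no effect in the limit.

\begin{lemma}
\label{lemma_bdry}
Let $\alpha\in\mathbf{R}$, $s>0$, $\eta>0$, and $a:=\alpha+s/(4\pi)$.
For $L>4$, put $Q_L':=(\sqrt{L},L-\sqrt{L})^3$ and $X':=Y_\omega\cap Q_L'$.
Then, for $\sharp=D,N$, we have as $L\to\infty$
\begin{align*}
\mathbf{E}[n(a+\eta;M_{X'})]-o(L^3)
&\leq\mathbf{E}[N^\sharp_{\alpha,Y_\omega,Q_L}(-s^2)]\\
&\leq\mathbf{E}[n(a-\eta;M_{X'})]+o(L^3).
\end{align*}
\end{lemma}

We postpone its proof to section \ref{section_bdry},
and derive the main results from it.

\begin{proof}[Proof of Theorem \ref{theorem_main}]
By assumption $a=\alpha+s/(4\pi)>0$. The functions
\begin{align*}
b_\pm(s,a):=\frac{2\pi}{3}\rho^2R(s,a)^3\pm\frac{2\rho^3}{a^2s^4}
\end{align*}
are continuous. Let $0<\eta<a$.
Since $|Q_L'|/|Q_L|\to1$,
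Lemma \ref{lemma_bdry} and Proposition \ref{prop_pairs} show that
all limit points of
$\mathbf{E}[N^\sharp_{\alpha,Y_\omega,Q_L}(-s^2)]/|Q_L|$
lie between $b_-(s,a+\eta)$ and $b_+(s,a-\eta)$.
Letting $\eta\to0$, we obtain
\begin{align*}
b_-\Bigl(s,\alpha+\frac{s}{4\pi}\Bigr)\leq N^\sharp(-s^2)
\leq b_+\Bigl(s,\alpha+\frac{s}{4\pi}\Bigr).
\end{align*}
Both bounds are continuous in $s$,
so they also hold for $N(-s^2)=N^\sharp(-s^2+0)$.
This is (\ref{main_bound}).

Finally, $t=sR_\alpha(s)$ solves $e^{-t}/t=1+4\pi\alpha/s$.
The function $e^{-t}/t$ has negative derivative on $(0,\infty)$
and equals $1$ at $t_0$.
Hence $sR_\alpha(s)=t_0+O(s^{-1})$, and (\ref{main_asymp}) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary_main}]
Let $\supp\nu\subset[\alpha_-,\alpha_+]$.
By Proposition \ref{prop_count} below,
$N^\sharp_{\alpha,Y,Q_L}(-s^2)$ is non-increasing in each $\alpha_y$.
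So $N(-s^2)$ lies between the IDS for the constants $\alpha_+$ and $\alpha_-$,
and (\ref{main_asymp}) applies to both.
\end{proof}

\section{Boundary conditions}
\label{section_bdry}

Let $Q=Q_L$. Assume $Y\cap\partial Q=\emptyset$,
which holds almost surely for $Y_\omega$, and put $X:=Y\cap Q$.
Norms and inner products of functions are those of $L^2(Q)$,
conjugate linear in the first argument.

We first recall the definition of the operator on $Q$.
Put $V^D:=H^1_0(Q)$ and $V^N:=H^1(Q)$. For $y\in X$, let
\begin{align*}
\phi_y(x):=\left(\frac{1}{4\pi|x-y|}+\alpha_y\right)\chi(|x-y|),
\end{align*}
where $\chi$ is a smooth cut-off function, equal to $1$ near $0$,
such that the $\phi_y$ have disjoint compact supports in $Q$.
For $c\in\mathbf{C}^X$, put
\begin{align*}
\phi_c:=\sum_{y\in X}c_y\phi_y,\qquad
f_c:=-\Delta|_{Q\setminus X}\phi_c .
\end{align*}
The function $f_c$ vanishes near $X$, so $f_c\in C_0^\infty(Q)$.
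The operator on $Q$ is the one associated with the quadratic form
\begin{align*}
q^\sharp[u]:=\|\nabla u_0\|^2+2\Re(u_0,f_c)+(\phi_c,f_c)
\quad(u=u_0+\phi_c,\ u_0\in V^\sharp,\ c\in\mathbf{C}^X).
\end{align*}
This is the definition in \cite[section 6.2]{Ka-Mi-Na2},
where the middle term is written out by Green's formula.

Let $s>0$.
By the method of images, the Green function of $-\Delta+s^2$ on $Q$
with the boundary condition $\sharp$ is
\begin{align*}
G^\sharp(x,y)=G_s(|x-y|)+h^\sharp(x,y),\qquad
h^\sharp(x,y):=\sum_{\gamma\neq{\rm id}}
\sigma_\gamma^\sharp\,G_s(|x-\gamma y|).
\end{align*}
Here $\gamma$ runs over the group generated by the reflections
in the faces of $Q$, so that the cubes $\gamma Q$ tile $\mathbf{R}^3$.
The sign $\sigma^N_\gamma$ is $1$,
and $\sigma^D_\gamma$ is the determinant of the linear part of $\gamma$.
The function $h^\sharp$ is real and symmetric,
and $h^\sharp(\cdot,y)$ is smooth on $\overline{Q}$ for $y\in Q$.
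Put $T^\sharp_X:=(h^\sharp(x,y))_{x,y\in X}$.

\begin{proposition}
\label{prop_count}
$N^\sharp_{\alpha,Y,Q}(-s^2)$ is the number of non-positive eigenvalues of
\begin{align*}
A^\sharp:=\diag\Bigl(\alpha_y+\frac{s}{4\pi}\Bigr)_{y\in X}-M_X-T^\sharp_X .
\end{align*}
\end{proposition}

\begin{proof}
Put
\begin{align*}
\psi_c:=\sum_{y\in X}c_yG^\sharp(\cdot,y),\qquad
v_c:=\phi_c-\psi_c,\qquad
F_c:=f_c+s^2\phi_c .
\end{align*}
The function $1/(4\pi r)-G_s(r)$ extends smoothly to $r=0$,
with value $s/(4\pi)$.
So $v_c$ is Lipschitz continuous on $\overline{Q}$, and
\begin{align*}
v_c(y)=(A^\sharp c)_y\quad(y\in X).
\end{align*}
Moreover $v_c$ is smooth near $\partial Q$,
satisfies the boundary condition $\sharp$,
and solves $(-\Delta+s^2)v_c=F_c$ in $Q$, because the delta functions cancel.
With $\mathcal{E}(u,v):=(\nabla u,\nabla v)+s^2(u,v)$ and
$\mathcal{E}[u]:=\mathcal{E}(u,u)$, we therefore have $v_c\in V^\sharp$ and
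\begin{align*}
\mathcal{E}(v,v_c)=(v,F_c)\quad(v\in V^\sharp),\qquad
(\psi_c,F_c)=\sum_{y\in X}\overline{c_y}\,v_c(y)=(c,A^\sharp c).
\end{align*}
Completing the square, we find for $u=u_0+\phi_c$
\begin{align}
q^\sharp[u]+s^2\|u\|^2
&=\mathcal{E}[u_0]+2\Re(u_0,F_c)+(\phi_c,F_c)\notag\\
&=\mathcal{E}[u_0+v_c]+(\phi_c-v_c,F_c)\notag\\
&=\mathcal{E}[u_0+v_c]+(c,A^\sharp c).
\label{form_identity}
\end{align}
The map $u\mapsto(u_0+v_c,c)$ is a linear bijection
from the form domain onto $V^\sharp\oplus\mathbf{C}^X$,
and $\mathcal{E}$ is positive definite.
So the maximal dimension of a subspace on which
(\ref{form_identity}) is non-positive
is the same as for $(c,A^\sharp c)$.
The min-max principle completes the proof.
\end{proof}

\noindent\textbf{Remark.}
For large $s$ the matrix $A^\sharp$ is positive definite.
Hence (\ref{form_identity}) also shows that $q^\sharp$ is closed and bounded below,
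and that its domain is compactly embedded in $L^2(Q)$.
Proposition \ref{prop_count} shows that the counting function
depends measurably on the points and the parameters.

\begin{proof}[Proof of Lemma \ref{lemma_bdry}]
Put $X=Y_\omega\cap Q_L$.
By Proposition \ref{prop_count} and interlacing (\ref{interlacing}),
\begin{align*}
0\leq N^\sharp_{\alpha,Y_\omega,Q_L}(-s^2)-n(a;M_{X'}+T^\sharp_{X'})
\leq\#(X\setminus X'),
\end{align*}
where $T^\sharp_{X'}$ is the principal submatrix of $T^\sharp_X$ on $X'$.
The right hand side has mean $O(L^{5/2})$.

Let $x,y\in Q_L'$.
The $j$-th layer of cubes $\gamma Q_L$ around $Q_L$ has
at most $(2j+1)^3$ members, each at distance at least $j\sqrt{L}$ from $x$.
Hence
\begin{align*}
|h^\sharp(x,y)|\leq\delta_L:=\sum_{j=1}^\infty(2j+1)^3G_s(j\sqrt{L})
=O(e^{-s\sqrt{L}}),
\end{align*}
and $\|T^\sharp_{X'}\|\leq\delta_L\#X$.
If $\delta_L\#X\leq\eta$, then (\ref{weyl}) gives
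\begin{align*}
n(a+\eta;M_{X'})\leq n(a;M_{X'}+T^\sharp_{X'})\leq n(a-\eta;M_{X'}).
\end{align*}
Otherwise, these three numbers lie between $0$ and
$\#X\leq\delta_L(\#X)^2/\eta$.
Since $\delta_L\mathbf{E}[(\#X)^2]=O(\delta_LL^6)\to0$, the lemma follows.
\end{proof}

\section{Appendix}
\label{section_appendix}

\subsection{Min-max principle}
Let $H$ be a self-adjoint operator, bounded below and with discrete spectrum,
and let $q$ be its quadratic form.
The number of eigenvalues of $H$ in $(-\infty,\lambda]$ equals
the maximal dimension of a subspace of the form domain
on which $q[u]\leq\lambda\|u\|^2$ (see \cite[section XIII.1]{Re-Si}).
In particular, for a Hermitian matrix $M$, the number $n(a;M)$ is
the maximal dimension of a subspace on which $(u,Mu)\geq a\|u\|^2$.
Two consequences are immediate.
If $M'$ is obtained from $M$ by deleting $m$ rows and the corresponding columns, then
\begin{align}
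\label{interlacing}
n(a;M')\leq n(a;M)\leq n(a;M')+m .
\end{align}
If $T$ is Hermitian and $\|T\|\leq\eta$, then
\begin{align}
\label{weyl}
n(a+\eta;M)\leq n(a;M+T)\leq n(a-\eta;M).
\end{align}

\subsection{Mecke formula}
Let $Y_\omega$ be a Poisson configuration on $\mathbf{R}^3$ of intensity $\rho$,
and let $g\geq0$ be a measurable function of $m$ points and a configuration.
Then (see \cite[Theorem 4.4]{La-Pe})
\begin{align}
&\mathbf{E}\Bigl[\sum_{x_1,\ldots,x_m\in Y_\omega\ {\rm distinct}}
g\bigl(x_1,\ldots,x_m,Y_\omega\setminus\{x_1,\ldots,x_m\}\bigr)\Bigr]\notag\\
&\qquad=\rho^m\int_{(\mathbf{R}^3)^m}
\mathbf{E}[g(x_1,\ldots,x_m,Y_\omega)]\,dx_1\cdots dx_m .
\label{mecke}
\end{align}
Only the cases $m=1,2$ are used above.

\end{document}
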